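\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{maintheorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dfn}[1]{\textit{#1}}

\begin{document}

\title[Sparse maximal linkless graphs]{An elementary proof of the $25n/12$ bound on maximal linkless graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Naimi, Pavelescu, and Pavelescu that for every $n\ge 13$ some maximal linklessly embeddable graph has $n$ vertices and fewer than $\frac{25n}{12}-\frac14$ edges. The only result on spatial graphs we assume is that a graph with a $K_6$ minor is intrinsically linked. In particular, we prove everything we need about the building block $Q_{13,3}$. Its linklessness follows from one inequality on the torus, and its maximality from one pairing of its vertices.
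\end{abstract}

\maketitle

\section{Introduction}

We work with finite simple graphs and tame embeddings in $\R^3\subset S^3$. A graph is \dfn{linklessly embeddable} (nIL) if it has an embedding in which every two disjoint cycles form a trivial link, and \dfn{intrinsically linked} (IL) otherwise. It is \dfn{maxnil} if it is nIL and becomes IL whenever two nonadjacent vertices are joined by an edge. Conway and Gordon \cite{CG} and Sachs \cite{Sa} proved that every embedding of $K_6$ has two disjoint cycles with odd linking number. Contracting an edge in space preserves linking numbers, so every graph with a $K_6$ minor is IL.

Maxnil graphs of the same order $n$ can have very different sizes. The cone over a plane triangulation has $4n-10$ edges, while Dehkordi and Farr \cite{DF} gave examples with $3n-3$ edges, and Aires \cite{A} gave examples with $(14n-27)/5$ edges. Aires also showed that at least $2n$ edges are needed when $n\ge5$. Naimi, Pavelescu, and Pavelescu came close to this lower bound.

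\begin{maintheorem}[\cite{NPP}]
Every integer $n\ge 13$ is the order of a maxnil graph with fewer than $\frac{25n}{12}-\frac14$ edges.
\end{maintheorem}

Their graphs are obtained by gluing triangles and copies of a graph $Q_{13,3}$ along edges. Their proof quotes Maharry's theorem \cite{M} that $Q_{13,3}$ is maxnil. For the gluing, it uses the clique sum theorem of van der Holst, Lov\'asz, and Schrijver \cite{HLS} for the Colin de Verdi\`ere invariant $\mu$, and the characterization of nIL graphs by $\mu\le4$. That characterization rests on work of Lov\'asz and Schrijver \cite{LS} and on the excluded minor theorem of Robertson, Seymour, and Thomas \cite{RST}.

The proof below uses none of these results. It keeps track of knots as well as links, which reduces the gluing to a connected sum with an unknot. Call an embedding \dfn{clean} if every cycle is unknotted and every two disjoint cycles form a trivial link. Call a graph \dfn{tight} if it has a clean embedding and joining any two nonadjacent vertices creates a $K_6$ minor. Every tight graph is maxnil.

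In Section 2, we show that $Q_{13,3}$ is tight and deduce the theorem. In Section 3, we prove the one lemma on clique sums that the deduction needs.

The family of graphs, its edge count, and the idea of gluing along an edge that lies in no triangle are from \cite{NPP}. Gluing two embeddings across a plane, and certifying several missing edges with one partition of the vertices, both appear in \cite{A}. Hall \cite{H} used the slopes of cycles to verify by computer that certain small graphs lie linklessly on the standard torus. Propositions \ref{clean} and \ref{maximal} reprove Maharry's theorem; we have not been able to compare their proofs with those in \cite{M}.

\section{A family of maxnil graphs}

\subsection{The graph $Q_{13,3}$}
Let $Q=Q_{13,3}$ be the graph with vertex set $\Z_{13}$ in which $i\sim j$ when $i-j\in\{\pm1,\pm3\}$. It has $26$ edges, and it is $2$-connected because it is Hamiltonian. It has no triangle, since a sum of three terms from $\{\pm1,\pm3\}$ is odd and has absolute value at most $9$.

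We recall two facts about a simple closed curve $C$ on the standard torus $T\subset S^3$ \cite[Chapters 2 and 3]{R}. Suppose $C$ has homology class $(p,q)$ in the meridian--longitude basis, and put $w(C)=\min(|p|,|q|)$.
\begin{enumerate}
\item[(a)] If $w(C)\le1$, then $C$ is unknotted.
\item[(b)] If $w(C)=0$, then $C$ is contractible in $T$, a meridian, or a longitude, and so it bounds a disk whose interior misses $T$.
\end{enumerate}

\begin{proposition}\label{clean}
The graph $Q$ has a clean embedding.
\end{proposition}

\begin{proof}
Let $\Lambda$ be the kernel of the map $\Z^2\to\Z_{13}$, $(s,t)\mapsto s+3t$. It has index $13$ and contains $\alpha=(3,-1)$ and $\beta=(1,4)$. These vectors have determinant $13$, so they form a basis of $\Lambda$. The unit square grid in $\R^2$ projects to an embedded copy of $Q$ in $\R^2/\Lambda$, with horizontal edges $\{i,i+1\}$ and vertical edges $\{i,i+3\}$. Identify $\R^2/\Lambda$ with $T$ so that $\alpha$ becomes the meridian and $\beta$ the longitude.

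A cycle $C$ of class $(p,q)$ lifts to a grid walk with displacement $p\alpha+q\beta=(3p+q,\,4q-p)$. Its number of vertices therefore satisfies
\[
|C|\ \ge\ |3p+q|+|4q-p|\ \ge\ \max\bigl(|2p+5q|,\,|4p-3q|\bigr)\ \ge\ 7\,w(C).
\]
For the last step, use $|2p+5q|$ if $pq\ge0$ and $|4p-3q|$ if $pq<0$.

Every cycle has at most $13$ vertices, so it has $w\le1$ and is unknotted by (a). Of two disjoint cycles, one has at most $6$ vertices, so it has $w=0$ and by (b) bounds a disk missing the other. Thus the two cycles form a split link of unknots, which is trivial.
\end{proof}

\begin{proposition}\label{maximal}
Joining any two nonadjacent vertices of $Q$ creates a $K_6$ minor.
\end{proposition}

\begin{proof}
Divide the nonzero vertices into the six pairs
\begin{align*}
A&=\{1,4\}, & B&=\{2,3\}, & X&=\{5,-5\},\\
A'&=\{-1,-4\}, & B'&=\{-2,-3\}, & Y&=\{6,-6\},
\end{align*}
each of which is an edge of $Q$. The edges
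\[
\begin{array}{c|c|c|c|c|c|c}
AB & AB' & AX & AY & BX & BY & XY\\ \hline
1\sim2 & 1\sim-2 & 4\sim5 & 4\sim-6 & 2\sim5 & 3\sim6 & 5\sim6
\end{array}
\]
and their negatives supply all adjacencies among these six sets except $AA'$ and $BB'$. The vertex $0$ can supply either one of these two: add it to $A$ and use $1\sim0\sim-1$, or add it to $B$ and use $3\sim0\sim-3$.

Now let $uv$ be the new edge. After translating by $-(u+v)/2\in\Z_{13}$, we may assume $v=-u$. Since $X$ and $Y$ are already edges, $u\in\{\pm1,\pm2,\pm3,\pm4\}$. So $uv$ supplies one of $AA'$ and $BB'$, and we let $0$ supply the other. Contracting the six sets gives $K_6$.
\end{proof}

\subsection{The $Q_{13,3}$ family}
To \dfn{attach} a graph $H$ along an edge $e$ of $G$ is to identify $e$ with an edge of a disjoint copy of $H$. The result is a \dfn{clique sum} of $G$ and $H$ over $K_2$. Lemma \ref{sum} below says that a tight graph stays tight when a $2$-connected tight graph is attached along one of its edges that lies in no triangle.

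\begin{theorem}\label{main}
Every integer $n\ge13$ is the order of a tight, hence maxnil, graph with fewer than $\frac{25n}{12}-\frac14$ edges.
\end{theorem}

\begin{proof}
The graph $Q$ is tight by Propositions \ref{clean} and \ref{maximal}, and $K_3$ is trivially tight. Both are $2$-connected.

Choose $k\ge0$ with $36k+4\le n\le36k+39$, and attach $k$ copies of $Q$, one at a time, along a fixed edge of $Q$. No triangle is created, so by Lemma \ref{sum} the result is tight. It has $11k+13$ vertices and $25k+26$ edges.

Let $j=n-(11k+13)$, so that $25k-9\le j\le25k+26$. This gives $j\ge0$ when $k\ge1$, and $n\ge13$ gives $j\ge0$ when $k=0$. Choose $j$ distinct edges and attach a triangle along each in turn. A chosen edge lies in no triangle until its turn comes, so the graph stays tight. The final graph has $n$ vertices, and its number of edges is
\[
25k+26+2j\ =\ 2n+3k\ \le\ 2n+\frac{n-4}{12}\ <\ \frac{25n}{12}-\frac14.\qedhere
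\]
\end{proof}

\begin{remark}
Being tight, these graphs are also edge-maximal among graphs with no $K_6$ minor. This is not true of all maxnil graphs \cite{NPP}.
\end{remark}

\section{Clique sums of tight graphs}

\begin{lemma}\label{sum}
Let $G_1$ and $G_2$ be tight graphs whose intersection consists of an edge $e=xy$ and its ends. If $e$ lies in no triangle of $G_1$, and $G_2$ is $2$-connected, then $G=G_1\cup G_2$ is tight.
\end{lemma}

\begin{proof}
Take a clean embedding of each $G_i$. By shrinking $e$, obtain a diagram of it in which $e$ is a straight segment with no crossings. Draw both diagrams in a horizontal plane $\Pi$ so that the two copies of $e$ coincide. Leaving only $e$ in $\Pi$, realize the first diagram above $\Pi$ and the second below. We check that this embedding of $G$ is clean.

Call a cycle \dfn{mixed} if it lies in neither $G_1$ nor $G_2$. Cycles that are not mixed are unknotted. Two disjoint such cycles form a trivial link: either they lie in the same $G_i$, or they lie on opposite sides of $\Pi$ and can be moved apart vertically.

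A mixed cycle $C$ consists of two paths $P_1\subset G_1$ and $P_2\subset G_2$ from $x$ to $y$, which meet $\Pi$ only at their ends. So $C$ is the connected sum of the unknots $C_1=P_1\cup e$ and $C_2=P_2\cup e$, and is unknotted. A cycle $D$ disjoint from $C$ misses $x$ and $y$, so it lies on one side of $\Pi$, say above. Then $C\cup D$ is the connected sum of the trivial link $C_1\cup D$ and the unknot $C_2$, and is trivial. Hence the embedding is clean.

Finally, let $u$ and $v$ be nonadjacent vertices of $G$. If they lie in the same $G_i$, then $G_i+uv$ has a $K_6$ minor. Otherwise, say $u$ is in $G_1-\{x,y\}$ and $v$ is in $G_2-\{x,y\}$. As $e$ lies in no triangle of $G_1$, we may assume $u$ is not adjacent to $x$. The connected graph $G_2-y$ contains a path from $v$ to $x$, and contracting this path turns $uv$ into $ux$. Thus $G+uv$ has $G_1+ux$ as a minor, and therefore has a $K_6$ minor.
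\end{proof}

\end{document}
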